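\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\out}{\mathrm{outliers}}
\newcommand{\cls}{\mathcal{C}}

\title{Flow Time with Outliers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jobs arrive over time at a set of identical machines, and we
may turn some of them away, provided that those we keep earn a
prescribed profit. Which should we keep if we want small total flow
time? Gupta, Krishnaswamy, Kumar and Segev (APPROX'09) gave an
$O(\log P)$-approximation for unit profits, where $P$ is the ratio of
the longest processing time to the shortest. Their proof uses an
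intricate swapping procedure and a charging scheme.

\medskip\noindent We give a short, self-contained proof. Its main step
is to trade equal amounts of \emph{processing time} between two jobs,
rather than equal fractions of them. With no extra work, the argument
also gives more:
\begin{itemize}
\item The profits may be \emph{arbitrary}, and the profit target is
  still met in full.
\item The running time is \emph{polynomial} in the input length, rather
  than in the time horizon.
\end{itemize}
\end{abstract}

\section{Introduction}

A few badly timed jobs can delay a great many others, so a scheduler may
gain a lot from the right to refuse them. \emph{How much harder does
this right make the scheduling problem?} For approximating average flow
time on identical machines, we show that it adds one linear program and
one elementary rounding step.

Formally, an instance of $P|r_j,pmtn,\out|\sum F_j$ has $m$ identical
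machines and $n$ jobs. Job $j$ has an integer release date $r_j$, an
integer processing time $p_j\ge1$, and a profit $\pi_j\ge0$. There is
also a target $\Pi$, with $0<\Pi\le\sum_j\pi_j$. A solution is a set $S$
of jobs with total profit at least $\Pi$, together with a preemptive
schedule of $S$. Its cost is $\sum_{j\in S}F_j$, where $F_j=C_j-r_j$ and
$C_j$ is the completion time of $j$. We write $\Opt$ for the minimum
cost when jobs may migrate between machines, and
$P=\max_jp_j/\min_jp_j$. Logarithms are to base $2$, and $O(\log x)$
means $O(1+\log x)$.

\subsection{Our results}

\noindent\textbf{Average flow time.} We prove the following theorem. The
case $\pi_j\equiv1$ is the main result of Gupta, Krishnaswamy, Kumar and
Segev~\cite[Theorem~1.2]{GKKS}.

\begin{theorem}\label{thm:intro}
For $P|r_j,pmtn,\out|\sum F_j$ with arbitrary profits, a deterministic
polynomial-time algorithm finds a non-migratory solution of cost
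$O(\log P)\cdot\Opt$.
\end{theorem}

The proof in~\cite{GKKS} brings a time-indexed LP solution into a normal
form, swaps job fractions within carefully chosen windows, shifts the
schedule to repair violated release dates, and pays for the swaps by
charging points in time. For several machines it also needs a
rearrangement procedure of Garg and Kumar~\cite{GK06} and a second round
of swaps.

None of these steps appears here, because we never edit a fractional
schedule. We use an LP only to choose the jobs, and then schedule them
from scratch by a greedy rule. All values of $m$ are treated at once.
The only outside fact we use is that linear programs can be solved in
polynomial time.

\medskip\noindent\textbf{Few jobs per machine.} With a suitable
tie-breaking rule, the same algorithm has ratio $O(\log\min\{P,n/m\})$,
which is the guarantee of Leonardi and Raz~\cite{LR} for the problem
without outliers. This refinement is not needed for
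Theorem~\ref{thm:intro}, and is proved in Appendix~\ref{app:nm}.

\subsection{Related work}

\noindent\textbf{Scheduling with outliers.} The model goes back to
Charikar and Khuller~\cite{CK}, who studied broadcast scheduling. Gupta
et al.~\cite{GKKS} treat generalized assignment and weighted completion
time as well as flow time, and Saha and Srinivasan~\cite{SS} later
returned to the assignment problem. We know of no earlier proof of the
flow-time theorem other than the one in~\cite{GKKS}. From it we keep the
plan of guessing the longest scheduled job, rounding an LP one size
class at a time, and paying for $O(1)$ extra jobs per class.

\medskip\noindent\textbf{Flow time without outliers.} The scheduling
half of our argument is built from known ideas, which we prove in the
form we need. The rule that assigns jobs to machines is due to Avrahami
and Azar~\cite{AA}. Bounding the number of waiting jobs by the backlog
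in each size class is the method of~\cite{LR,GK06}; our
Lemma~\ref{lem:queue} is closest to the version of Bansal and
Kulkarni~\cite{BK}. Our LP constraints are a class-by-class variant of
the interval constraints that they use for maximum flow time.

\medskip\noindent\textbf{Rounding along a sequence.} Repeatedly shifting
mass between the first two fractional coordinates of a vector is the
ordered pivotal method of Deville and Till\'e~\cite{DT} (see
also~\cite{Chauvet}). It is also the one-dimensional case of an argument
of B\'ar\'any and Grinberg~\cite{BG}. Choosing the direction that does
not hurt an objective is the principle of pipage rounding~\cite{AS}.
Bansal, Rohwedder and Svensson~\cite{BRS} showed how bounds on prefix
sums give bounds on flow time; see also Liu and Reis~\cite{LiuReis}. Our
contribution is to observe that pairwise rounding, applied to processing
time and steered by profit, removes the difficulty caused by outliers.

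\section{Average Flow Time on Identical Machines}

We may assume that $m\le n$. Number the jobs so that
$r_1\le\dots\le r_n$. Fix an optimal solution, and let $q$ be the
largest processing time in it, so that $q\le\Opt$. The algorithm tries
all $n$ candidates for $q$, skips those for which the LP below is
infeasible, and returns the cheapest solution found. Every remaining
candidate gives a feasible solution, so it suffices to bound the cost
for the correct one. Let $J=\{j:p_j\le q\}$, and discard all other jobs.

In any schedule, call a scheduled job $j$ \emph{alive} during
$[r_j,C_j)$. The total flow time is the integral over time of the number
of alive jobs.

\subsection{An LP Relaxation}

To keep the LP small, we count alive jobs only at the \emph{checkpoints}
\[
G=\{r_j: j\in J\}\ \cup\
  \{r_j+2^a : j\in J,\ a=0,1,\dots,\lceil\log(n^2q)\rceil\}.
\]
For $t\in G$, let $\Delta_t$ be the distance from $t$ to the next
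checkpoint, or $0$ if there is none. Put $k^*=\lceil\log q\rceil$ and
\[
J_k[s,t]=\{j\in J: p_j\le2^k,\ s\le r_j\le t\}.
\]
The variable $y_j$ says whether job $j$ is chosen, and $N_t$ stands for
the number of jobs alive at time $t$.
\[
\begin{array}{lll}
\mbox{minimize} & \sum_{j\in J}p_jy_j+\sum_{t\in G}\Delta_tN_t\\[4pt]
\mbox{subject to}
 & (1)\quad \sum_{j\in J_k[s,t]}p_jy_j\le m(t-s)+2^kN_t\quad
 & \forall\, s\le t\mbox{ in }G,\ 0\le k\le k^*\\[4pt]
 & (2)\quad \sum_{j\in J}\pi_jy_j\ge\Pi\\[4pt]
 & (3)\quad 0\le y_j\le1,\quad N_t\ge0 & \forall\, j\in J,\ t\in G
\end{array}
\]
This program has polynomial size. Let $\LP$ be its optimal value.

\begin{lemma}[Relaxation]\label{lem:relax}
$\LP\le3\cdot\Opt$.
\end{lemma}

\begin{proof}
Read off $y$ and $N$ from the optimal solution. Constraints (2) and (3)
are clear. For (1), the chosen jobs in $J_k[s,t]$ receive at most
$m(t-s)$ units of processing by time $t$. What is left of them belongs
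to at most $N_t$ jobs, each of size at most $2^k$.

The first sum in the objective is at most $\Opt$, since $p_j\le F_j$. To
the second sum, a chosen job $j$ contributes the distance from $r_j$ to
the first checkpoint at or after $C_j$. Now $1\le F_j\le\Opt\le n^2q$,
because running all of $J$ on one machine without needless idling gives
each job flow time at most $nq$. So $r_j+2^{\lceil\log F_j\rceil}$ is a
checkpoint, and $j$ contributes at most $2F_j$.
\end{proof}

\subsection{The Rounding Algorithm: Main Idea}

With unit profits, it is natural to raise one $y_j$ and lower another by
the same amount, since this preserves the profit. But if the two jobs
differ even slightly in size, the work no longer fits where it was. This
is the hurdle described in~\cite[Section~4.2]{GKKS}.

We preserve the work instead. Two fractional jobs can trade processing
time in either direction, and since profit is linear, one of the two
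directions loses no profit. If we always trade between the two
\emph{earliest} fractional jobs of a size class, then the work of that
class released up to any given time changes by at most the size of one
job, whichever directions we take. The profit is therefore free to
dictate every direction.

\subsection{Notation}

From now on, $(y,N)$ is an optimal LP solution. For $A\subseteq J$, let
\[
p(A)=\sum_{j\in A}p_j \qquad\mbox{and}\qquad v(A)=\sum_{j\in A}p_jy_j .
\]
For $0\le k\le k^*$, \emph{class} $k$ is the set
$\cls_k=\{j\in J:2^{k-1}<p_j\le2^k\}$. At most $\log P+2$ classes are
nonempty. A \emph{prefix} of $\cls_k$ is a set of the form
$\{j\in\cls_k:j\le h\}$, possibly empty.

\subsection{The Rounding Algorithm}

Stage~I chooses the jobs, and Stage~II schedules them.

\subsubsection{Stage I: Choosing the Jobs}

We maintain a number $z_j\in[0,p_j]$ for each job, initially
$z_j=p_jy_j$, and call $j$ \emph{fractional} if $0<z_j<p_j$. Run
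Algorithm~\ref{alg:trade} on every class, and let $S=\{j:z_j=p_j\}$.
Each trade lowers the number of fractional jobs, so there are at most
$n$ trades.

\begin{algorithm}[ht]
\caption{Trading within class $k$}\label{alg:trade}
\begin{algorithmic}[1]
\WHILE{$\cls_k$ has at least two fractional jobs}
\STATE take the two of smallest index, and name them $a,b$ so that
  $\pi_a/p_a\ge\pi_b/p_b$
\STATE move the amount $\min\{p_a-z_a,\ z_b\}$ from $z_b$ to $z_a$
\ENDWHILE
\STATE \textbf{if} a fractional job $j\in\cls_k$ remains, set $z_j:=p_j$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Selection]\label{lem:select}
The set $S$ has profit at least $\Pi$, and $|p(S\cap A)-v(A)|\le2^k$ for
every prefix $A$ of every class $\cls_k$.
\end{lemma}

\begin{proof}
The sum $\sum_j(\pi_j/p_j)z_j$ starts at $\Pi$ or more, never decreases,
and ends at the profit of $S$.

The sum $\sum_{j\in A}z_j$ starts at $v(A)$ and ends at $p(S\cap A)$. As
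long as $A$ contains two fractional jobs, each trade in class $k$ takes
place inside $A$ and leaves this sum unchanged. From then on at most one
of its terms can change, since only fractional jobs are ever touched.
That term stays in $[0,2^k]$.
\end{proof}

\subsubsection{Stage II: Scheduling the Jobs}

Go through $S$ in order of index, and assign each job to a machine that
has so far received the least total processing time \emph{from that
job's class}. Let $S_i$ be the set assigned to machine $i$. At every
moment, each machine runs its alive job of lowest class, if it has one,
breaking ties by lowest index. No job migrates.

\begin{lemma}[Load]\label{lem:load}
For every machine $i$, class $k$, and checkpoints $s\le t$,
\[
p(S_i\cap J_k[s,t])\le(t-s)+2^k\,(N_t/m+8).
\]
\end{lemma}

\begin{proof}
Each class-$\ell$ job adds at most $2^\ell$ to a smallest class-$\ell$
load, so the class-$\ell$ loads of two machines never differ by more
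than $2^\ell$. Hence, for each prefix $A$ of $\cls_\ell$, the load
$p(S_i\cap A)$ is within $2^\ell$ of the average $p(S\cap A)/m$. By
Lemma~\ref{lem:select}, it is within $2\cdot2^\ell$ of $v(A)/m$.

The class-$\ell$ jobs released in $[s,t]$ form a difference of two
prefixes. Summing over $\ell\le k$ gives
\[
p(S_i\cap J_k[s,t])
\le\frac{v(J_k[s,t])}{m}+\sum_{\ell=0}^{k}4\cdot2^\ell
\le\frac{v(J_k[s,t])}{m}+8\cdot2^k .
\]
Now apply constraint (1).
\end{proof}

\subsubsection{Analysis of the Flow Time}

Let $n_{ik}(\tau)$ be the number of class-$k$ jobs alive on machine $i$
at time $\tau$ in our schedule.

\begin{lemma}[Queue Length]\label{lem:queue}
For every checkpoint $t$, we have $n_{ik}(t)\le17+2N_t/m$.
\end{lemma}

\begin{proof}
Suppose that $n_{ik}(t)>0$. Let $s\le t$ be the earliest time such that,
at every moment of $[s,t]$, machine $i$ has an alive job of class at
most $k$. Then $s$ is a release date, and hence a checkpoint. By the
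minimality of $s$, every job of class at most $k$ that is alive on $i$
at some moment of $[s,t]$ was released no earlier than $s$. So the
machine spends all of $[s,t)$ on jobs of $S_i\cap J_k[s,t]$. By
Lemma~\ref{lem:load}, these jobs have at most $2^k(N_t/m+8)$ units of
work left at time $t$.

They include the $n_{ik}(t)$ alive jobs of class $k$. Of those, only the
one of lowest index can have been started, since it was released no
later than the others and has priority over them. Each of the others has
more than $2^{k-1}$ units left. Thus
$(n_{ik}(t)-1)\,2^{k-1}\le2^k(N_t/m+8)$, which is the claim.
\end{proof}

Integrating this bound gives Theorem~\ref{thm:intro}, in the following
explicit form.

\begin{theorem}\label{thm:main}
The algorithm runs in polynomial time and meets the profit target. The
jobs it schedules from any one class have total flow time at most
$119\cdot\Opt$. Its cost is therefore at most $119(\log P+2)\cdot\Opt$.
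\end{theorem}

\begin{proof}
We solve at most $n$ linear programs of polynomial size, and both stages
take polynomial time. The profit target is met by
Lemma~\ref{lem:select}. Applying that lemma to each whole class also
gives
\[
p(S)\le v(J)+\sum_{k=0}^{k^*}2^k\le v(J)+4q .
\]

A machine never idles while it has an alive job. So every job finishes
within $nq$ of its release, and the intervals $[t,t+\Delta_t)$ for
$t\in G$ cover all times at which a job is alive. No job is released in
the interior of such an interval, so $n_{ik}(\tau)\le n_{ik}(t)$ for
$\tau\in[t,t+\Delta_t)$. Also, $n_{ik}(\tau)=0$ when machine $i$ is
idle. Hence, by Lemma~\ref{lem:queue},
\[
n_{ik}(\tau)\le17\cdot\mathbf{1}[\,i\mbox{ is busy at }\tau\,]+2N_t/m
\qquad\mbox{for }\tau\in[t,t+\Delta_t).
\]
Integrate over $\tau$ and sum over the $m$ machines. Their total busy
time is $p(S)$, so
\[
\sum_{j\in S\cap\cls_k}F_j
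\le17\,p(S)+2\sum_{t\in G}\Delta_tN_t
\le17(\LP+4q)\le119\cdot\Opt ,
\]
where the last step uses Lemma~\ref{lem:relax} and $q\le\Opt$.
\end{proof}

\appendix

\section{A Guarantee in Terms of $n/m$}\label{app:nm}

Theorem~\ref{thm:main} pays $O(\Opt)$ for every class. We now show that
all but $O(\log(n/m))$ classes can be paid for together. Let $V=p(S)$,
so that $V\le\LP+4q\le7\cdot\Opt$, and let $\delta=Vm/n^2$. Call class
$k$, and its jobs in $S$, \emph{small} if $2^k\le\delta$, \emph{large}
if $2^{k-1}\ge V/m$, and \emph{medium} otherwise.

\medskip\noindent\textbf{The tie-breaking rule.} Each large job has
$p_j>V/m$, so there are fewer than $m$ of them. In Stage~II, send each
one to a machine that has no large job yet. Such a machine has load zero
in the job's class, so the assignment rule allows this choice.

\medskip\noindent\textbf{Analysis.} A job on machine $i$ has flow time
at most $p(S_i)$. The large jobs are on distinct machines, so together
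they cost at most $V$.

As in the proof of Lemma~\ref{lem:load}, we have
$p(S_i\cap\cls_k)\le p(S\cap\cls_k)/m+2^k$. Summing over the small
classes and using $m\le n$, the small jobs on any one machine have total
size at most
\[
n\delta/m+2\delta\le3n\delta/m=3V/n .
\]
A small job waits only for small jobs, so its flow time is at most
$3V/n$. Together the small jobs cost at most $3V$.

Finally, a medium class satisfies $Vm/n^2<2^k<2V/m$. There are at most
$2\log(n/m)+2$ such classes, and each costs at most $119\cdot\Opt$ by
Theorem~\ref{thm:main}. The total cost is thus $O(\log(n/m))\cdot\Opt$.
Combined with Theorem~\ref{thm:main}, this proves the following.

\begin{theorem}
With the above tie-breaking rule, the algorithm is an
$O(\log\min\{P,n/m\})$-approximation for $P|r_j,pmtn,\out|\sum F_j$ with
arbitrary profits.
\end{theorem}

\end{document}
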